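\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{claim*}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\Wreg}{W_{\mathrm{reg}}}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Irregularities of distribution in unipotent dynamics}
\author{Claude}
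\date{Autonomous unpublished manuscript}

\begin{abstract}
The discrepancy of an arc along an irrational rotation defines a cylinder flow, and a theorem of Oren determines when this flow is ergodic. We prove the corresponding theorem for polynomial sequences of every degree at least two, with no Diophantine restriction on the irrational leading coefficient. We also prove it for horocycle maps and other unipotent translations, and for nilsystems under a weak arithmetic condition. All of these follow from one criterion, which produces essential values from the jumps of a cocycle when the base transformation shears one vector field along another.
\end{abstract}

\maketitle

\section{Irregularities of distribution}

By Weyl's theorem, a real polynomial $p$ with irrational leading coefficient visits an arc $I$ of the circle with frequency equal to the length $\beta$ of the arc. The remaining error, the discrepancy
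\begin{equation}\label{eq:discrepancy}
D_n=\#\{0\leq k<n\colon p(k)\bmod 1\in I\}-n\beta,
\end{equation}
is understood in great detail when $p(k)=k\alpha+x$ is linear. Kesten~\cite{Kesten} showed that it is bounded only if $\beta\in\Z\alpha+\Z$. Veech~\cite{Veech} showed that the parity of the number of visits has a limiting frequency for all arcs exactly when $\alpha$ has bounded partial quotients. The way in which $D_n$ moves through the real line is governed by an infinite measure preserving skew product, the cylinder flow. After work of Conze~\cite{Conze}, Schmidt~\cite{Schmidt2} and others, Oren~\cite{Oren} determined when this flow is ergodic.

The linear theory rests on the rigidity of rotations and on the Denjoy--Koksma inequality, and both are lost in degree two. Liardet~\cite{Liardet} extended Kesten's theorem, showing that in higher degree no nontrivial arc has bounded discrepancy. Ergodicity has been harder to reach. For polynomials, the work we know of concerns a smooth cocycle, the one given by Weyl sums, under arithmetic conditions on the leading coefficient~\cite{Forrest,Fayad}. For discontinuous cocycles there are results over two dimensional rotations~\cite{CC} and over interval exchanges~\cite{CF,CR}, under Diophantine or genericity assumptions. Over horocycle flows, ergodicity is known for the cocycles that define abelian covers~\cite{BL}. To our knowledge, the polynomial counterpart of Oren's theorem has remained open for every leading coefficient. We do not know a printed formulation of this problem, and we give one in Question~\ref{q:main}.

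We answer this question completely (Theorem~\ref{th:poly}). Oren's criterion holds in every degree and for every irrational leading coefficient. In particular, when $1$, $\beta$ and the leading coefficient are rationally independent, the sequence $(D_n)$ is dense in $\R$ for almost every choice of the other coefficients. The phenomenon found by Veech disappears in higher degree: for every such polynomial, the number of visits is equidistributed modulo every integer (Corollary~\ref{cor:modm}).

We then turn to homogeneous spaces, where the arc is replaced by a domain with analytic boundary. Over a horocycle map, and more generally over a unipotent translation on a finite volume quotient of a simple Lie group, the cylinder flow is ergodic if and only if the volume of the domain is irrational (Theorem~\ref{th:simple}). For nilsystems (Theorem~\ref{th:nil}), equidistribution modulo an integer again needs no arithmetic assumption. Ergodicity of the cylinder flow does need a weak one in our proof, and we do not know whether it can be removed.

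These results are all deduced from Theorem~\ref{th:main}, which says that the jumps of the cocycle are essential values. We find an orbit segment along which the cocycle returns near zero, and slide this segment until exactly one of its points has crossed a discontinuity. A scheme of this kind, with a quantitative form of Atkinson's recurrence theorem~\cite{Atkinson} and a density point argument, was used by Chaika and Robertson~\cite{CR} for generic step functions over linearly recurrent interval exchanges. Their paper is the closest to ours in method. Here the function is fixed, and the crossings are controlled on every scale by shearing: after a long time, a small displacement in one direction becomes a large displacement in an invariant direction. This mechanism is classical for horocycle flows~\cite{Marcus,Ratner}, and it was used by Host, Kra and Maass~\cite{HKM} to lift recurrence in nilsystems. We need one of their lemmas in Section~\ref{sec:nil}.

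In all that follows, a \emph{system} $(X,\mu,T)$ consists of a smooth manifold $X$, a probability measure $\mu$ with smooth positive density, and an ergodic diffeomorphism $T$ preserving $\mu$. The letter $\A$ stands either for $\R$ or for a compact metrizable abelian group with an invariant metric, and $|a|$ is the distance from $a\in\A$ to $0$. We write $\T=\R/\Z$ and $e(t)=e^{2\pi it}$.

\section{Cylinder flows}

\subsection{Essential values}

\begin{notation}
For a Borel function $f\colon X\to\A$, set
$$
f_n=\sum_{0\leq j<n}f\circ T^j\quad\text{if }n\geq0,\qquad
f_n=-\sum_{n\leq j<0}f\circ T^j\quad\text{if }n<0.
$$
The skew product $T_f(x,a)=(Tx,a+f(x))$ preserves the product of $\mu$ and Haar measure. When $\A=\R$ it is called a \emph{cylinder flow}.
\end{notation}

\begin{definition}
An element $a\in\A$ is an \emph{essential value} of $f$ if for every set $B$ of positive measure and every neighborhood $U$ of $a$, there exists $n\in\Z$ with $\mu(B\cap T^{-n}B\cap\{f_n\in U\})>0$. The set of essential values is denoted by $E(f)$.
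\end{definition}

We use the following standard facts (see~\cite[Chapter 3]{Schmidt1} and~\cite[Chapter 8]{Aaronson}).

\begin{theorem}\label{th:schmidt}
Let $f\colon X\to\A$ be a Borel function.
\begin{enumerate}
\item\label{it:periods}
The set $E(f)$ is the closed subgroup consisting of the $a\in\A$ such that every $T_f$-invariant function is invariant under translation by $a$ in the second coordinate. In particular, $T_f$ is ergodic if and only if $E(f)=\A$.
\item\label{it:quotient}
The image of $f$ in $\A/E(f)$ has no nonzero essential value. A coboundary has no nonzero essential value.
\item\label{it:avoid}
If $Q\subset\A$ is compact and disjoint from $E(f)$, there is a Borel set $B$ of positive measure such that $f_n(x)\notin Q$ whenever $n\in\Z$ and $x,T^nx\in B$.
\end{enumerate}
\end{theorem}

For the discrepancy of a set, one essential value determines all the others.

\begin{lemma}\label{lem:one}
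Let $A\subset X$ have measure $\beta$, let $f=\one_A-\beta$, and assume that $1\in E(f)$. If there is no integer $q\geq1$ such that $e(q\beta)$ is an eigenvalue of $T$, then $E(f)=\R$. Otherwise $E(f)=\frac1q\Z$, where $q$ is the least such integer.
\end{lemma}

\begin{proof}
A bounded $T_f$-invariant function is $1$-periodic in the second variable. These functions are thus exactly the bounded invariant functions of the map $(x,t)\mapsto(Tx,t-\beta)$ on $X\times\T$. The function $\sum_kF_k(x)e(kt)$ is invariant if and only if $F_k\circ T=e(k\beta)F_k$ for all $k$. The integers $k$ for which this equation has a nonzero solution form a subgroup of $\Z$, and the statement follows from Theorem~\ref{th:schmidt}\eqref{it:periods}.
\end{proof}

Polynomials arise from the \emph{skew shift}
\begin{equation}\label{eq:skew}
T(x_1,\dots,x_d)=(x_1+\alpha,\ x_2+x_1,\ \dots,\ x_d+x_{d-1})
\end{equation}
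of $\T^d$, where $\alpha$ is irrational. This map is uniquely ergodic, and its eigenvalues are the numbers $e(k\alpha)$ with $k\in\Z$ (see~\cite{Furstenberg,AGH}). The last coordinate of $T^nx$ is
\begin{equation}\label{eq:orbit}
p(n)=x_d+nx_{d-1}+\dots+\binom n{d-1}x_1+\binom nd\alpha,
\end{equation}
and every polynomial of degree $d$ with irrational leading coefficient has this form modulo $1$. If $f(x)=\one_I(x_d)-\beta$, then $f_n(x)$ is the discrepancy~\eqref{eq:discrepancy}. When $\beta$ is rational with denominator $q$, the function $f$ takes its values in $\frac1q\Z$, and the natural phase space of $T_f$ is $\T^d\times\frac1q\Z$. Otherwise it is $\T^d\times\R$.

\begin{theorem*}[Oren~\cite{Oren}]
Let $d=1$ and $0<\beta<1$. Then $T_f$ is ergodic on its natural phase space if and only if $\beta$ is rational or $1,\alpha,\beta$ are rationally independent.
\end{theorem*}

\begin{question}\label{q:main}
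Let $d\geq2$. For which irrational numbers $\alpha$ and which arcs $I$ is $T_f$ ergodic on its natural phase space?
\end{question}

\subsection{Returns on a given scale}

We need the cocycle to return near $0$ at times of a given order of magnitude, with probability bounded away from zero.

\begin{definition}
A bounded function $f\colon X\to\R$ has a \emph{power saving} if there exists $\delta\in(0,1)$ such that $\norm{f_M}_1\leq M^{1-\delta}$ for infinitely many $M\geq1$.
\end{definition}

The counting argument is a variant of Kraft's inequality. For a finite set $\Lambda\subset\Z$ and $n\in\Lambda$, let $d_\Lambda(n)$ be the number of integers $k\geq0$ such that $2^k\leq|n-n'|<2^{k+1}$ for some $n'\in\Lambda$.

\begin{lemma}\label{lem:kraft}
For every finite set $\Lambda\subset\Z$, we have $\sum_{n\in\Lambda}4^{-d_\Lambda(n)}\leq1$.
\end{lemma}

\begin{proof}
We use induction on $|\Lambda|$, the case $|\Lambda|\leq1$ being clear. Suppose that the diameter $\Delta$ of $\Lambda$ lies in $[2^k,2^{k+1})$. Cut the convex hull of $\Lambda$ into four intervals of equal length, and let $\Lambda_1,\dots,\Lambda_4$ be the resulting parts of $\Lambda$. Distances inside one part are less than $2^{k-1}$. On the other hand, each $n\in\Lambda$ is at distance at least $\Delta/2\geq2^{k-1}$ from an endpoint of $\Lambda$. Hence $d_\Lambda(n)\geq d_{\Lambda_i}(n)+1$ for $n\in\Lambda_i$, and we conclude by applying the induction hypothesis to the four parts.
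\end{proof}

\begin{proposition}\label{prop:returns}
Let $f\colon X\to\A$ be a Borel function. If $\A=\R$, assume that $f$ has a power saving. Then there exists $\gamma>0$ such that for every Borel set $B$ and every neighborhood $U$ of $0$, the sets
$$
R_k=\{x\in B\colon T^nx\in B\text{ and }f_n(x)\in U\text{ for some $n$ with }2^k\leq|n|<2^{k+1}\}
$$
satisfy $\limsup_k\mu(R_k)\geq\gamma\mu(B)$.
\end{proposition}

\begin{proof}
Partition $\A$ into Borel cells $C$ with $C-C\subset U$. We use finitely many cells if $\A$ is compact, and intervals of equal length if $\A=\R$.

\begin{claim*}
There exists $\theta>0$, depending only on $f$, with the following property. For arbitrarily large $N$ there is a union $\A_N$ of at most $N^{1-\theta}$ cells such that $\max_{0\leq n<N}\mu(f_n\notin\A_N)=o(1)$.
\end{claim*}

In the compact case take $\theta=1/2$ and $\A_N=\A$. In the real case take $N=M^2$, where $\norm{f_M}_1\leq M^{1-\delta}$. Cutting $[0,n)$ into blocks of length $M$ gives
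$$
\norm{f_n}_1\leq M^{2-\delta}+M\norm f_\infty=O(N^{1-\delta/2})\quad\text{for }0\leq n<N.
$$
Let $\A_N$ be the union of the cells that meet $[-N^{1-\delta/3},N^{1-\delta/3}]$. By Markov's inequality, the claim holds with $\theta=\delta/4$.

Fix $x\in X$, and associate to each cell $C\subset\A_N$ the set
$$
\Lambda=\{0\leq n<N\colon T^nx\in B,\ f_n(x)\in C\}.
$$
If $n,n'\in\Lambda$, then $f_{n'-n}(T^nx)=f_{n'}(x)-f_n(x)\in U$. Thus $T^nx$ belongs to $R_k$ for at least $d_\Lambda(n)$ values of $k\leq\log_2N$. Put $D=\frac\theta4\log_2N$. By Lemma~\ref{lem:kraft}, at most $4^D=N^{\theta/2}$ elements of $\Lambda$ have $d_\Lambda(n)\leq D$. Summing over the cells, we obtain
$$
\sum_{k\leq\log_2N}\ \sum_{0\leq n<N}\one_{R_k}(T^nx)\geq
D\Bigl(\#\{0\leq n<N\colon T^nx\in B,\ f_n(x)\in\A_N\}-N^{1-\theta/2}\Bigr).
$$
Integrating in $x$ and dividing by $N$ gives $\sum_{k\leq\log_2N}\mu(R_k)\geq D(\mu(B)-o(1))$. The statement follows with $\gamma=\theta/4$.
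\end{proof}

\section{Shearing systems}

\subsection{Definition and examples}

\begin{definition}
The system $(X,\mu,T)$ is \emph{shearing} if it is endowed with smooth divergence free vector fields $Y$ and $Z$, with $Z$ complete, such that
$$
T_*Z=Z\quad\text{and}\quad T_*Y=Y+Z.
$$
\end{definition}

The flow $(\zeta_s)$ of $Z$ preserves $\mu$ and commutes with $T$. For every $j\in\Z$ and every smooth function $g$, we have
\begin{equation}\label{eq:shear}
Z(g\circ T^j)=(Zg)\circ T^j\quad\text{and}\quad Y(g\circ T^j)=(Yg+jZg)\circ T^j.
\end{equation}

\begin{example}\label{ex:skew}
For $d\geq2$, the skew shift~\eqref{eq:skew} is shearing, with $Y=\partial/\partial x_{d-1}$ and $Z=\partial/\partial x_d$.
\end{example}

\begin{example}\label{ex:homog}
Let $\Gamma$ be a lattice in a connected Lie group $G$, and let $T$ be an ergodic translation $x\mapsto\tau x$ of $X=G/\Gamma$. Each element $V$ of the Lie algebra defines a complete divergence free vector field on $X$, with flow $x\mapsto\exp(sV)x$, and $T_*V=\Ad(\tau)V$. So any $Y,Z$ in the Lie algebra with $\Ad(\tau)Y=Y+Z$ and $\Ad(\tau)Z=Z$ make the system shearing.
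\end{example}

\subsection{Walls and jumps}

\begin{definition}
A \emph{wall} is a set $W=F_1\cup\dots\cup F_r$, where $F_i$ is a compact subset of a smooth embedded hypersurface $S_i$. We require that the boundary of $F_i$ in $S_i$, and the intersections $F_i\cap F_{i'}$ for $i\neq i'$, have zero area. A point of $W$ is \emph{regular} if it belongs to only one $F_i$, is interior to $F_i$ in $S_i$, and $Z$ is transverse to $S_i$ at this point.
\end{definition}

The regular points form a smooth hypersurface $\Wreg$. Let $\sigma$ be the flux of $Z$ through $W$, that is, the finite measure on $W$ with density $|\iota_Z\mu|$. It has a smooth positive density on $\Wreg$, and $\sigma(W\setminus\Wreg)=0$.

\begin{definition}
The wall $W$ is \emph{wandering} if $\sigma(W\cap T^{-j}W)=0$ for every $j\neq0$.
\end{definition}

\begin{definition}
A Borel function $f\colon X\to\A$ is \emph{piecewise Lipschitz with wall $W$} if it is bounded and the following two conditions hold.
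\begin{enumerate}
\item
There exists $L\geq1$ such that $|f(\zeta_sx)-f(x)|\leq Ls$ whenever $s>0$ and the arc $\zeta_{[0,s]}x$ does not meet $W$.
\item
The \emph{jump} $J(w)=\lim_{s\to0^+}\bigl(f(\zeta_sw)-f(\zeta_{-s}w)\bigr)$ is a continuous function of $w\in\Wreg$.
\end{enumerate}
\end{definition}

\begin{notation}
A \emph{crossing} of $x\in X$ is a pair $(j,s)\in\Z\times\R$ such that $\zeta_sT^jx\in W$. The point $\zeta_sT^jx$ is the \emph{position} of the crossing.
\end{notation}

The map $(w,s)\mapsto\zeta_{-s}w$ pulls $\mu$ back to $d\sigma\,ds$. By the area formula, for every finite set $\Lambda\subset\Z$, every bounded interval $I$, and every Borel set $P\subset W$,
\begin{equation}\label{eq:area}
\int\#\{(j,s)\in\Lambda\times I\colon\zeta_sT^jx\in P\}\,d\mu(x)=|\Lambda|\,|I|\,\sigma(P).
\end{equation}
In particular, for almost every $x$, all crossings have regular positions and satisfy $s\neq0$.

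We also use flow coordinates. Let $W_0\subset\Wreg$ be compact. By transversality, there are a neighborhood $W_1$ of $W_0$ in $\Wreg$ and $r_0>0$ such that $(w,s)\mapsto\zeta_sw$ is a diffeomorphism from $W_1\times(-r_0,r_0)$ onto an open set $\Omega$. We call $\Omega$ a \emph{flow box over $W_0$}, and we define $\phi\colon\Omega\to\R$ by $\phi(\zeta_sw)=s$. Then $Z\phi=1$, and $\mu$ is given by $d\sigma\,ds$ in these coordinates.

\section{Essential values in shearing systems}

The main result of this article is the following.

\begin{theorem}\label{th:main}
Let $(X,\mu,T)$ be a shearing system, and let $f\colon X\to\A$ be piecewise Lipschitz with a wandering wall $W$. If $\A=\R$, assume that $f$ has a power saving. Then $J(w)$ is an essential value of $f$ for every regular point $w\in W$.
\end{theorem}

Some assumption on the wall is needed, since the coboundary $\one_A\circ T-\one_A$ has nonzero jumps. The shear cannot be omitted either. In Veech's examples~\cite{Veech}, the wall consists of two points on different orbits of a rotation, and $\one_I\bmod 2$ is a coboundary.

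By~\eqref{eq:area}, an orbit segment of length $N$ that slides a distance of order $1/N$ along $Z$ has a bounded number of crossings on average. We show that with high probability these crossings are well separated, and that there is at least one. Combined with Proposition~\ref{prop:returns}, these two facts give the theorem.

\subsection{Crossings are separated}

The shear makes distant iterates of the wall uniformly transverse to the wall.

\begin{lemma}\label{lem:transverse}
Let $W_0\subset\Wreg$ be compact. There exist $C,i_0,r_1>0$ such that for all integers $i$ with $|i|\geq i_0$ and all $0<r\leq r_1$,
$$
\sigma\{w\in W_0\colon T^iw\in\zeta_{[-r,r]}W_0\}\leq Cr.
$$
\end{lemma}

\begin{proof}
Let $\Omega$ be a flow box over $W_0$ and set $r_1=r_0/2$. Choose smooth compactly supported functions $\chi\colon\Omega\to[0,1]$ and $\psi\colon\Wreg\to[0,1]$, with $\chi=1$ on $\zeta_{[-r_1,r_1]}W_0$ and $\psi=1$ on $W_0$. Since $Z$ is transverse to $\Wreg$, there is a smooth function $a$ on $\Wreg$ such that $V=Y+aZ$ is tangent to $\Wreg$. Fix $i_0\geq1$ such that $|a|\leq i_0/4$ on the support of $\psi$ and $|Y\phi|\leq i_0/4$ on the support of $\chi$. The constants below do not depend on $i$ or $r$.

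Let $h\colon\R\to[0,3r]$ be smooth and nondecreasing, with $h'\geq1$ on $[-r,r]$. Put $g=\chi\,h(\phi)$, extended by zero to $X$. By~\eqref{eq:shear}, for $w\in\Wreg$ we have
$$
V(g\circ T^i)(w)=\chi\,h'(\phi)\,\bigl(i+a(w)+Y\phi\bigr)+h(\phi)\,\bigl(Y\chi+(i+a(w))Z\chi\bigr),
$$
where all functions on the right other than $a$ are evaluated at $T^iw$. For $|i|\geq i_0$, it follows that on the support of $\psi$,
$$
\operatorname{sgn}(i)\,V(g\circ T^i)\geq\frac{|i|}2\,\bigl(\chi\,h'(\phi)\bigr)\circ T^i-C|i|r.
$$
On the other hand, integration by parts on $\Wreg$ gives
$$
\Bigl|\int\psi\,V(g\circ T^i)\,d\sigma\Bigr|=\Bigl|\int(g\circ T^i)\operatorname{div}_\sigma(\psi V)\,d\sigma\Bigr|\leq Cr.
$$
Therefore $\int\psi\cdot(\chi\,h'(\phi))\circ T^i\,d\sigma\leq C'r$. The integrand is nonnegative, and it is at least $1$ on the set in the statement.
\end{proof}

\begin{proposition}\label{prop:separated}
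Assume that $W$ is wandering, and let $K,\ve>0$. There exists $c\in(0,1)$ such that for all sufficiently large $N$, the following holds for all $x$ outside a set of measure at most $\ve$. Any two distinct crossings $(j,s)$ and $(j',s')$ of $x$ in $[-2N,2N]\times[0,K/N]$ satisfy $|s-s'|>c/N$.
\end{proposition}

\begin{proof}
Choose a compact set $W_0\subset\Wreg$ with $5K\sigma(W\setminus W_0)<\ve/2$, and let $C$ and $i_0$ be given by Lemma~\ref{lem:transverse}. Choose $c\in(0,1)$ with $40KCc<\ve/4$. Let $P_N$ be the set of $w\in W_0$ such that
$$
\zeta_tT^iw\in W_0\text{ for some }(i,t)\neq(0,0)\text{ with }|i|\leq4N\text{ and }|t|\leq c/N.
$$
For large $N$ the value $i=0$ contributes nothing, because of the flow box over $W_0$. For fixed $i\neq0$, the set of $w\in W_0$ with $T^iw\in\zeta_{[-r,r]}W_0$ decreases to $W_0\cap T^{-i}W_0$ as $r\to0$, and this intersection is $\sigma$-null. So the values $0<|i|<i_0$ contribute $o(1)$ to $\sigma(P_N)$. Applying Lemma~\ref{lem:transverse} to the other values, we obtain
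$$
\sigma(P_N)\leq o(1)+8N\cdot Cc/N=8Cc+o(1).
$$

If the conclusion fails for $x$, then $x$ has a crossing in $[-2N,2N]\times[0,K/N]$ with position in $(W\setminus W_0)\cup P_N$. By~\eqref{eq:area}, the set of such $x$ has measure at most $5K\bigl(\sigma(W\setminus W_0)+\sigma(P_N)\bigr)$. This is less than $\ve$ for large $N$.
\end{proof}

\subsection{Crossings are abundant}

The next proof trades a derivative along $Z$ for derivatives along $Y$, as in the correlation estimates of Forni and Ulcigrai~\cite{FU} for horocycle flows.

\begin{proposition}\label{prop:abundant}
Let $P$ be a nonempty open subset of $\Wreg$ and let $\ve>0$. There exists $K>0$ such that for all sufficiently large $N$, every $x$ outside a set of measure at most $\ve$ has a crossing in $[0,N)\times(0,K/N]$ with position in $P$.
\end{proposition}

\begin{proof}
Let $\Omega$ be a flow box over a point of $P$, with $W_1\subset P$. Choose a smooth compactly supported function $\chi\colon\Omega\to[0,1]$ with $m:=\int_{W_1}\chi\,d\sigma>0$. Fix a smooth nondecreasing function $h$ that equals $0$ on $(-\infty,-1]$ and $1$ on $[0,\infty)$. For $t=K/N\leq1$, define
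$$
g=\chi\,h(\phi/t),\qquad v=t^{-1}\chi\,h'(\phi/t),\qquad \rho=-h(\phi/t)\,Z\chi,
$$
all extended by zero, so that $Zg=v-\rho$. If $v(y)\neq0$, then $\zeta_sy\in P$ for some $s\in(0,t]$. Hence every point with no crossing of the required kind lies in the set where the ergodic sum $v_N$ vanishes.

As $t\to0$, the function $\rho$ converges in $L^2(\mu)$ to $-\one_{\{\phi\geq0\}}Z\chi$, whose integral is $m$. By the mean ergodic theorem, $\rho_N/N\to m$ in $L^2(\mu)$ when $K$ is fixed and $N\to\infty$. Where $v_N=0$ we have $(Zg)_N=-\rho_N$, and so Chebyshev's inequality gives
\begin{equation}\label{eq:cheb}
\mu(v_N=0)\leq\frac4{m^2}\,\Bigl\Vert\frac1N(Zg)_N\Bigr\Vert_2^2+o(1).
\end{equation}

It remains to estimate the correlations $c_j=\langle(Zg)\circ T^j,Zg\rangle$. In the rest of the proof, $C$ denotes constants independent of $j$, $K$ and $N$. The part of the support of $\chi$ where $|\phi|\leq t$ has measure $O(t)$. Thus for $V,V'\in\{Y,Z,[Y,Z]\}$,
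$$
\norm g_\infty\leq1,\qquad\norm{Vg}_1\leq C,\qquad\norm{Vg}_\infty\leq C/t,\qquad\norm{V'Vg}_1\leq C/t.
$$
In particular $c_0\leq C/t$. Since $Y$ is divergence free, \eqref{eq:shear} shows that for every smooth compactly supported function $\Psi$,
\begin{equation}\label{eq:parts}
j\,\langle(Zg)\circ T^j,\Psi\rangle=-\langle g\circ T^j,Y\Psi\rangle-\langle(Yg)\circ T^j,\Psi\rangle.
\end{equation}
Taking $\Psi=Yg$, we find that
\begin{equation}\label{eq:mixed}
\bigl|\langle(Zg)\circ T^j,Yg\rangle\bigr|\leq\frac C{t|j|}\quad\text{for }j\neq0.
\end{equation}
Now take $\Psi=Zg$ in~\eqref{eq:parts}, write $YZ=ZY+[Y,Z]$, and integrate by parts along $Z$. This gives
$$
j\,c_j=\langle(Zg)\circ T^j,Yg\rangle-\langle g\circ T^j,[Y,Z]g\rangle-\langle(Zg)\circ T^{-j},Yg\rangle.
$$
By~\eqref{eq:mixed}, we have $|c_j|\leq C/(tj^2)+C/|j|$ for $j\neq0$. Consequently
$$
\Bigl\Vert\frac1N(Zg)_N\Bigr\Vert_2^2\leq\frac1N\sum_{|j|<N}|c_j|\leq\frac C{Nt}+\frac{C\log N}N=\frac CK+o(1).
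$$
In view of~\eqref{eq:cheb}, it suffices to choose $K>4C/(m^2\ve)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

The image of $f$ in $\A/E(f)$ satisfies the same hypotheses, for the quotient metric. Indeed, a quotient of $\R$ by a nontrivial closed subgroup is compact. By Theorem~\ref{th:schmidt}\eqref{it:quotient}, we can therefore assume that $E(f)=\{0\}$, and we have to show that $J$ vanishes identically. Suppose that it does not.

\smallskip
\noindent\emph{Choice of the constants.}
Fix $\eta>0$ such that the open set $P=\{w\in\Wreg\colon|J(w)|>4\eta\}$ is nonempty, and let $M$ be an upper bound for $|J|$. The set
$$
Q=\{a\in\A\colon\eta/2\leq|a|\leq M+4\eta\}
$$
is compact and does not contain $0$. Let $B$ be associated to $Q$ by Theorem~\ref{th:schmidt}\eqref{it:avoid}, let $\gamma$ be given by Proposition~\ref{prop:returns}, and put $\ve=\gamma\mu(B)/8$. Let $K$ be given by Proposition~\ref{prop:abundant} for $P$ and $\ve$, and let $c$ be given by Proposition~\ref{prop:separated} for $K+1$ and $\ve$. Set
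$$
c'=\min\Bigl(\frac c2,\frac\eta{2L}\Bigr)\quad\text{and}\quad\kappa=\frac{c'}{3(K+1)}.
$$
By Fubini's theorem and the Lebesgue density theorem on the orbits of $(\zeta_s)$, there are a Borel set $B'\subset B$ with $\mu(B')\geq\mu(B)/2$ and $t_0>0$ such that
\begin{equation}\label{eq:density}
\bigl|\{s\in[0,t]\colon\zeta_sy\notin B\}\bigr|\leq\kappa t\quad\text{for all }y\in B'\text{ and }0<t\leq t_0.
\end{equation}

\smallskip
\noindent\emph{Choice of an orbit segment.}
Apply Proposition~\ref{prop:returns} to $B'$ and $U=\{|a|\leq\eta/2\}$. Since $\gamma\mu(B')\geq4\ve$, there are arbitrarily large $k$ with $\mu(R_k)>3\ve$. Fix such a $k$, large enough that Propositions~\ref{prop:separated} and~\ref{prop:abundant} apply to $N=2^k$ and that $t:=(K+1)/N\leq t_0$. We discard from $R_k$ the exceptional set of Proposition~\ref{prop:separated}, the exceptional set of Proposition~\ref{prop:abundant} and its image under $T^N$, and a null set. We obtain a point $x$ and an integer $n$ with $N\leq|n|<2N$ such that:
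\begin{enumerate}
\item\label{it:return}
$x\in B'$, $T^nx\in B'$, and $|f_n(x)|\leq\eta/2$;
\item\label{it:sep}
the crossings of $x$ in $[-2N,2N]\times[0,t]$ have regular positions, and their second coordinates are nonzero and more than $c/N$ apart;
\item\label{it:exists}
each of the sets $[0,N)\times(0,K/N]$ and $[-N,0)\times(0,K/N]$ contains a crossing of $x$ with position in $P$.
\end{enumerate}

\smallskip
\noindent\emph{Sliding the segment.}
For $s\in[0,t]$, consider the difference $f_n(\zeta_sx)-f_n(x)$. Call $s$ a \emph{break} if $(j,s)$ is a crossing for one of the indices $j$ occurring in the sum $f_n$. By~\eqref{it:sep}, the breaks are nonzero and more than $c/N$ apart, and each comes from a single index. Let $F$ be the right continuous function that agrees with the difference away from the breaks. Then $F(0)=0$, the function $F$ is $2NL$-Lipschitz between consecutive breaks, and its jumps have size at most $M$. By~\eqref{it:exists}, it has a jump of size greater than $4\eta$ in $(0,K/N]$. Hence
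$$
s_0=\inf\{s\colon|F(s)|\geq2\eta\}
$$
satisfies $s_0\leq K/N$ and $2\eta\leq|F(s_0)|\leq M+2\eta$.

Put $\ell=c'/N$, so that $2NL\ell\leq\eta$ and $2\ell\leq c/N$. We claim that there is an interval $I\subset[0,t]$ of length $\ell$ on which $|F-F(s_0)|\leq\eta$. If $(s_0,s_0+\ell]$ contains no break, take $I=[s_0,s_0+\ell]$. Otherwise $[s_0-\ell,s_0]$ contains no break. In this case $s_0>\ell$, because $F(0)=0$ and $|F(s_0)|\geq2\eta$, and we take $I=[s_0-\ell,s_0]$.

On $I$ we have $\eta\leq|F|\leq M+3\eta$. Together with~\eqref{it:return}, this shows that $f_n(\zeta_sx)\in Q$ for all but finitely many $s\in I$. By~\eqref{eq:density}, applied to $x$ and to $T^nx$, the set of $s\in[0,t]$ such that $\zeta_sx\notin B$ or $\zeta_sT^nx\notin B$ has measure at most $2\kappa t=2\ell/3$. So there exists $s\in I$ such that the point $y=\zeta_sx$ satisfies
$$
y\in B,\qquad T^ny=\zeta_sT^nx\in B,\qquad f_n(y)\in Q.
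$$
This contradicts the choice of $B$.\qed

\section{Polynomials}

\subsection{The cylinder flow}

We can now answer Question~\ref{q:main}.

\begin{theorem}\label{th:poly}
Let $d\geq2$, let $\alpha$ be irrational, and let $T$ be the skew shift~\eqref{eq:skew}. Let $\varphi\colon\T\to\R$ have mean zero and be Lipschitz on each of finitely many arcs partitioning $\T$, and set $f(x)=\varphi(x_d)$. Then every jump of $\varphi$ is an essential value of $f$. In particular:
\begin{enumerate}
\item\label{it:arc}
If $\varphi=\one_I-\beta$, where $I$ is an arc of length $\beta\in(0,1)$, then $T_f$ is ergodic on its natural phase space if and only if $\beta$ is rational or $1,\alpha,\beta$ are rationally independent. In the remaining case $E(f)=\frac1q\Z$, where $q\geq1$ is the least integer with $q\beta\in\Z\alpha+\Z$.
\item\label{it:saw}
If $\varphi(y)=\{y\}-\frac12$, where $\{y\}$ is the fractional part, then $T_f$ is ergodic on $\T^d\times\R$.
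\end{enumerate}
\end{theorem}

\begin{proof}
The system is shearing by Example~\ref{ex:skew}. The function $f$ is piecewise Lipschitz, with wall $W=\{x\colon x_d\in S\}$, where $S$ is the finite set of endpoints of the arcs. All points of $W$ are regular.

For $j\neq0$, the last coordinate of $T^jx$ is the sum of $x_d+jx_{d-1}$ and a quantity that does not depend on $x_{d-1}$ or $x_d$. When all coordinates other than $x_{d-1}$ are fixed, it is therefore uniformly distributed. This has two consequences. The wall is wandering, and the functions $f\circ T^j$ are pairwise orthogonal. Thus $\norm{f_M}_1\leq M^{1/2}\norm\varphi_2$, so $f$ has a power saving and Theorem~\ref{th:main} applies.

In case~\eqref{it:arc} the jumps are $\pm1$, and Lemma~\ref{lem:one} computes $E(f)$. It equals $\R$ if and only if $1,\alpha,\beta$ are rationally independent. If $\beta$ is rational, the least $q$ with $q\beta\in\Z\alpha+\Z$ is the denominator of $\beta$, and so $T_f$ is ergodic on $\T^d\times\frac1q\Z$. If $\beta$ is irrational and $E(f)\neq\R$, then $T_f$ is not ergodic on $\T^d\times\R$.

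In case~\eqref{it:saw} the jump is $-1$, so the invariant functions of $T_f$ are $1$-periodic in the last variable. Modulo $1$, the map $T_f$ is $(x,t)\mapsto(Tx,t+x_d-\frac12)$. The substitution $x_d\mapsto x_d-\frac12$ conjugates it to the skew shift of $\T^{d+1}$, which is ergodic.
\end{proof}

An invertible ergodic transformation of a nonatomic space is conservative. Applying Hopf's ratio ergodic theorem, we deduce:

\begin{corollary}
Let $d\geq2$, let $\alpha$ be irrational, and let $I$ be an arc of length $\beta\in(0,1)$. For almost every $x\in\T^d$, the discrepancy~\eqref{eq:discrepancy} of the polynomial~\eqref{eq:orbit} has the following properties.
\begin{enumerate}
\item
If $1,\alpha,\beta$ are rationally independent, then $(D_n)$ is dense in $\R$.
\item
If $\beta$ is rational with denominator $q$, then $(D_n)$ takes each value $a\in\frac1q\Z$ infinitely often, and
$$
\lim_{N\to\infty}\frac{\#\{n\leq N\colon D_n=a\}}{\#\{n\leq N\colon D_n=0\}}=1.
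$$
\end{enumerate}
\end{corollary}

\subsection{Statements for every orbit}

For compact groups, the exceptional set of orbits can be removed. The first part of the next proof is Furstenberg's argument~\cite{Furstenberg}.

\begin{proposition}\label{prop:every}
Let $(X,\mu,T)$ be a shearing system, with $X$ compact and $T$ uniquely ergodic. Let $A\subset X$ be such that $\one_A$ is locally constant outside a wandering wall and has a nonzero jump. Then for every $x\in X$:
\begin{enumerate}
\item
the sequence $\#\{0\leq k<n\colon T^kx\in A\}$ is equidistributed modulo every integer $m\geq2$;
\item
the sequence $\#\{0\leq k<n\colon T^kx\in A\}-n\mu(A)$ is unbounded.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f=\one_A\bmod m$. By Theorem~\ref{th:main}, we have $1\in E(f)$, and so $T_f$ is ergodic for the product $\lambda$ of $\mu$ and the uniform measure on $\Z/m\Z$. Let $\nu$ be a weak limit of the empirical measures along the orbit of $(x,0)$. It projects onto $\mu$, so the discontinuities of $T_f$ form a $\nu$-null set and $\nu$ is invariant. The $m$ translates of $\nu$ in the second coordinate are invariant, and their average is $\lambda$. By ergodicity $\nu=\lambda$, which proves the first statement.

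Now let $f=\one_A-\mu(A)$, and suppose that $|f_n(x)|\leq C$ for all $n\geq0$. Then $|f_n(T^kx)|\leq2C$ for all $k,n\geq0$. The orbit of $x$ is dense, and $f_n$ is locally constant outside a closed null set. So $\norm{f_n}_2\leq2C$ for all $n$, and $f$ is a coboundary. Its image in $\R/2\Z$ is then a coboundary with a nonzero jump. This contradicts Theorems~\ref{th:main} and~\ref{th:schmidt}\eqref{it:quotient}.
\end{proof}

For the skew shift, the second statement is Liardet's theorem~\cite{Liardet}. The first gives:

\begin{corollary}\label{cor:modm}
Let $p$ be any real polynomial of degree at least $2$ with irrational leading coefficient, and let $I$ be an arc of length strictly between $0$ and $1$. Then $\#\{0\leq k<n\colon p(k)\bmod1\in I\}$ is equidistributed modulo every integer $m\geq2$.
\end{corollary}

\section{Homogeneous systems}

\subsection{Analytic domains}

\begin{definition}
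An \emph{analytic domain} in $X=G/\Gamma$ is a relatively compact open set $A$, equal to the interior of its closure, whose boundary is a nonempty connected real analytic hypersurface.
\end{definition}

Small balls for an analytic Riemannian metric are examples. For such domains the conditions on the wall are easy to check.

\begin{lemma}\label{lem:analytic}
In the setting of Example~\ref{ex:homog}, assume that all nonzero powers of $T$ are ergodic. Let $A$ be an analytic domain that is not invariant under the flow $(\zeta_s)$. Then $W=\partial A$ is a wandering wall, it has regular points, and the jump of $\one_A$ at each of them is $\pm1$.
\end{lemma}

\begin{proof}
If $Z$ were everywhere tangent to $W$, then the flow would preserve $W$, and hence also $A$. So there are regular points. Locally $A$ lies on exactly one side of $W$, which gives the value of the jump.

Let $j\neq0$. The set $W\cap T^{-j}W$ is a closed analytic subset of the connected manifold $W$, so it either has zero area or equals $W$. In the second case $T^jW$ is open and closed in $W$, and thus $T^jW=W$. Since $X$ and $W$ are connected, $X\setminus W$ has exactly two components, $A$ and $X\setminus\overline A$. It follows that $T^{2j}A=A$, contradicting the ergodicity of $T^{2j}$.
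\end{proof}

\subsection{Unipotent translations}

\begin{theorem}\label{th:simple}
Let $G$ be a connected simple Lie group with finite center and let $\Gamma$ be a lattice in $G$. Let $T$ be the translation of $X=G/\Gamma$ by $\exp Z$, where $Z$ is a nonzero nilpotent element of the Lie algebra. Let $A$ be an analytic domain and $f=\one_A-\mu(A)$. If $\mu(A)$ is irrational, then $T_f$ is ergodic on $X\times\R$. If $\mu(A)$ is rational with denominator $q$, then $T_f$ is ergodic on $X\times\frac1q\Z$.
\end{theorem}

For $G=\mathrm{SL}_2(\R)$, this covers the horocycle maps of all hyperbolic surfaces of finite area.

\begin{proof}
By Moore's theorem~\cite{Moore}, the flow $(\zeta_s)$ and the map $T=\zeta_1$ are mixing. By the Jacobson--Morozov theorem there is an element $H$ with $[H,Z]=2Z$, and $Y=-H/2$ satisfies $\Ad(\exp Z)Y=Y+Z$. So the system is shearing, and Lemma~\ref{lem:analytic} applies.

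The representation of $G$ on the functions of mean zero in $L^2(\mu)$ has a spectral gap~\cite{Bekka}. Its smooth matrix coefficients therefore decay exponentially in the distance to the identity~\cite[Section 2.4]{KM}. Along a unipotent subgroup, this says that there are $b\in(0,1)$ and a Sobolev norm $\norm\cdot_{(l)}$, of some order $l$, such that
$$
\Bigl|\langle g\circ T^n,g\rangle-\Bigl(\int g\,d\mu\Bigr)^2\Bigr|\leq C|n|^{-b}\norm g_{(l)}^2
$$
for all $n\neq0$ and all real smooth compactly supported $g$. Smoothing $\one_A$ by convolution at scale $r$ gives such a function $g$, with $\norm{g-\one_A}_1\leq Cr$ and $\norm g_{(l)}\leq Cr^{-l}$. Hence
$$
\norm{f_M}_1\leq CMr+CM^{1-b/2}r^{-l}.
$$
Taking for $r$ a small negative power of $M$, we see that $f$ has a power saving. Theorem~\ref{th:main} gives $1\in E(f)$. Since $1$ is the only eigenvalue of $T$, the statement follows from Lemma~\ref{lem:one}.
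\end{proof}

\subsection{Nilsystems}\label{sec:nil}

Let $G$ be a connected and simply connected nilpotent Lie group, with lower central series $G=G_1\supset G_2\supset\cdots$. Let $G_s$ be the last nontrivial term, and assume that $s\geq2$. Let $\Gamma$ be a lattice in $G$, and let $T$ be a minimal translation $x\mapsto\tau x$ of $X=G/\Gamma$. Write $\alpha=(\alpha_1,\dots,\alpha_p)$ for the image of $\tau$ in the torus $G/G_2\Gamma\cong\T^p$. Then $T$ is uniquely ergodic, its nonzero powers are ergodic, and its eigenvalues are the numbers $e(k\cdot\alpha)$ with $k\in\Z^p$ (see~\cite{AGH,Leibman}).

We need two further results. The first supplies enough shearing directions, and the second supplies the power saving. Below, $\norm t$ is the distance from $t\in\T$ to $0$.

\begin{theorem*}[Host, Kra and Maass~{\cite[Lemma 4.3]{HKM}}]
The commutators $[h,\tau]=h\tau h^{-1}\tau^{-1}$, with $h\in G_{s-1}$, have dense image in $G_s/(\Gamma\cap G_s)$.
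\end{theorem*}

\begin{theorem*}[Green and Tao~{\cite[Theorem 2.9]{GT}}]
There exists $C_0\geq1$, depending only on $X$, such that for all sufficiently small $\delta>0$ and all $M\geq1$, one of the following holds.
\begin{enumerate}
\item
There is a nonzero $k\in\Z^p$ with $|k|\leq\delta^{-C_0}$ and $\norm{k\cdot\alpha}\leq\delta^{-C_0}/M$.
\item
For every $x\in X$ and every Lipschitz function $g$, we have
$$
\Bigl|\frac1Mg_M(x)-\int g\,d\mu\Bigr|\leq\delta\norm g_{\mathrm{Lip}}.
$$
\end{enumerate}
\end{theorem*}

Our arithmetic condition is that there exists $\nu>0$ such that, for infinitely many integers $Q$,
\begin{equation}\label{eq:dioph}
\norm{k\cdot\alpha}\geq Q^{-\nu}\quad\text{for all }k\in\Z^p\text{ with }0<|k|\leq Q.
\end{equation}
It holds for every Diophantine vector. As it only concerns a sequence of scales, it also holds for many Liouville vectors.

\begin{theorem}\label{th:nil}
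Let $A\subset X$ be an analytic domain that is not invariant under $G_s$, for instance a small ball, and let $f=\one_A-\mu(A)$.
\begin{enumerate}
\item
Both conclusions of Proposition~\ref{prop:every} hold for every $x\in X$.
\item
If $\alpha$ satisfies~\eqref{eq:dioph}, then $T_f$ is ergodic on $X\times\R$ if and only if $1,\alpha_1,\dots,\alpha_p,\mu(A)$ are rationally independent. Under the same condition, if $\mu(A)$ is rational with denominator $q$, then $T_f$ is ergodic on $X\times\frac1q\Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
The stabilizer of $A$ in $G_s$ is a proper closed subgroup. It contains $\Gamma\cap G_s$, which is central and so acts trivially on $X$. By the result of Host, Kra and Maass, there exists $h=\exp Y\in G_{s-1}$ such that $[h,\tau]$ does not preserve $A$. The element $Z=\Ad(\tau)Y-Y$ lies in the Lie algebra of $G_s$. Hence it is central, $\Ad(\tau)Z=Z$, and $[h,\tau]=\exp(-Z)$. The pair $Y,Z$ makes the system shearing, and $A$ is not invariant under $(\zeta_s)$. The first statement now follows from Lemma~\ref{lem:analytic} and Proposition~\ref{prop:every}.

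Let $Q$ be a large integer satisfying~\eqref{eq:dioph}, and set $\delta=Q^{-1/(2C_0)}$ and $M=\lceil Q^{\nu+1}\rceil$. Then $\delta^{-C_0}\leq Q$ and $\delta^{-C_0}/M<Q^{-\nu}$, so the first alternative in the theorem of Green and Tao is excluded. Choose a Lipschitz function $g$ with $\norm{g-\one_A}_1\leq C\delta^{1/2}$ and $\norm g_{\mathrm{Lip}}\leq C\delta^{-1/2}$. The second alternative gives $\norm{f_M}_1\leq C'M\delta^{1/2}$. Since $\delta$ is comparable to a fixed negative power of $M$, the function $f$ has a power saving. The second statement follows from Theorem~\ref{th:main} and Lemma~\ref{lem:one}.
\end{proof}

The power saving is used only in Proposition~\ref{prop:returns}. Without it a cocycle of mean zero is still recurrent~\cite{Atkinson}. However, its returns on each scale might then have small probability, and we cannot exclude that they all fall in the exceptional sets of Propositions~\ref{prop:separated} and~\ref{prop:abundant}.

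\begin{question}
Does Theorem~\ref{th:main} hold for real functions of mean zero without a power saving? In particular, can condition~\eqref{eq:dioph} be removed from Theorem~\ref{th:nil}?
\end{question}

Finally, ergodicity of the cylinder flow gives no information on a prescribed orbit, and the simplest polynomial is not covered.

\begin{question}
Let $\alpha$ be irrational. Do the sums $\sum_{k<n}(-1)^{\lfloor k^2\alpha\rfloor}$ take every integer value infinitely often?
\end{question}

\end{document}
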